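\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notations}{Notations and conventions}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\thh}{\mathit{THH}}
\newcommand{\xr}{\xrightarrow}
\newcommand{\can}{\operatorname{can}}
\newcommand{\cok}{\operatorname{cok}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\eb}{\bar\epsilon_1}

\begin{document}

\title[The $K$-theory of $k(1)$ by reduction modulo $v_2$]
{Algebraic $K$-theory of the first Morava $K$-theory\\ by reduction modulo $v_2$}
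\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19D55, 55N15}

\begin{abstract}
We give a short proof of the theorem of Ausoni and Rognes that determines
the $V(1)$-homotopy of $K(k(1))$ for $p\ge5$. After reduction modulo $v_2$
the circle Tate spectral sequence has four rows, and one application of the
Leibniz rule determines it. No higher fixed point spectra and no motivic
filtration are used.
\end{abstract}

\maketitle

\section{Introduction}

Let $p\ge5$ be a prime, let $\ell$ be the $p$-complete connective Adams
summand, and let $\ell/p=k(1)$ be the first connective Morava $K$-theory.
The Smith--Toda complex $V(1)=S/(p,v_1)$ is a ring spectrum with a class
$v_2$ in degree $2p^2-2$, so that $V(1)_*X=\pi_*(V(1)\wedge X)$ is a module
over $P(v_2)=\F_p[v_2]$ for any spectrum $X$. The purpose of this paper is
to give a simpler proof of the main result of \cite{AR12}, which appears
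below as Theorem~\ref{thm:K}.

\begin{theorem}[Ausoni--Rognes]\label{thm:main}
For $p\ge5$ there is an isomorphism of $P(v_2)$-modules
\begin{align*}
V(1)_*K(\ell/p)&\cong P(v_2)\otimes E(\eb)\otimes
  \F_p\{1,\partial\lambda_2,\lambda_2,\partial v_2\}\\
&\qquad\oplus P(v_2)\otimes E(\dlog v_1)\otimes
  \F_p\{t^dv_2\mid 0<d<p^2-p,\ p\nmid d\}\\
&\qquad\oplus P(v_2)\otimes E(\eb)\otimes
  \F_p\{t^{dp}\lambda_2\mid 0<d<p\}\,,
\end{align*}
with $|\eb|=2p-1$, $|\lambda_2|=2p^2-1$, $|\dlog v_1|=1$, $|\partial|=-1$
and $|t|=-2$. In particular, this module is free of rank $2p^2-2p+8$, and
its Euler characteristic is zero.
\end{theorem}

The last two rows contribute exactly one generator in each degree from
$2p-1$ to $2p^2-2$, and this is the form in which we shall find them.

There are two earlier proofs. In \cite{AR12}, the Tate and homotopy fixed
point spectral sequences of $\thh(\ell/p)$ are determined for all the groups
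$C_{p^n}$ by an induction that produces differentials of unbounded length,
and the restriction map is then analyzed on the limit. Angelini-Knoll, Hahn
and Wilson \cite[Th.~D]{AHW24} avoid this induction. They apply the motivic
filtration of Hahn, Raksit and Wilson \cite{HRW22} to
$\thh(MU)$-modules, compute the syntomic cohomology of $k(n)$ modulo
$(p,v_1,\dots,v_{n+1})$, and for $n=1$ pass from there to $V(1)$-homotopy.
Their results also cover $p=3$ and higher heights, which ours do not, and
have been applied to the integral $K$-groups in \cite{AB26}.

From \cite[\S6]{HRW22} and \cite{AHW24} we take the plan of dividing by $v_2$
before forming the Nikolaus--Scholze equalizer. Corollary~\ref{cor:e} and
Proposition~\ref{prop:V2TC} are versions of their arguments for ordinary
homotopy groups. The use of the map to $H\F_p$ to find infinite cycles goes
back to \cite[\S5]{AR12}, and forcing a differential by a class from the
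sphere is the method of \cite{BM94} and \cite{AR02}. The simplification comes
from the following three observations.
\begin{enumerate}
\item The module $V(1)_*\thh(\ell/p)$ can be read off from $\thh(\F_p)$ by
base change. No B\"okstedt or May spectral sequence for $\ell/p$ is needed.
\item In $V(2)$-homotopy, the $E^3$-term of the circle Tate spectral
sequence is free over $E(\lambda_2)\otimes P(t^{\pm p})$ on $2p$ infinite
cycles, supplied by the Frobenius. The Leibniz rule gives all remaining
differentials. The Segal conjecture for $\ell/p$ comes out as a by-product.
\item For degree reasons, only one class in $V(2)_*TC(\ell/p)$ could fail to
lift to $V(1)$-homotopy, and that class is the product $\beta_1'\eb$. Thus
freeness over $P(v_2)$ needs neither a Bockstein nor a motivic spectral
sequence.
\end{enumerate}
Beyond its topological Hochschild homology, all that we need to know about
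$\ell$ is the behavior of three classes $\lambda_2$, $v_2$ and $\beta_1'$ of
degree less than $2p^2$. No result of \cite{AR12}, \cite{HRW22} or
\cite{AHW24} is assumed.

Section~\ref{sec:base} states the results that we quote. We compute
$V(1)_*\thh(\ell/p)$ in Section~\ref{sec:thh} and pass to $V(2)$-homotopy in
Section~\ref{sec:v2}. The Tate spectral sequence is the subject of
Section~\ref{sec:tate}, and Section~\ref{sec:tc} treats $TC(\ell/p)$ and
$K(\ell/p)$.

\begin{notations}
Spectra are implicitly $p$-completed. We put $H=H\F_p$ and $q=2p^2-2$. The
letters $E$ and $P$ denote exterior and polynomial algebras over $\F_p$. The
symbol $\doteq$ means equality up to a unit in $\F_p$, and detection in a
spectral sequence is also meant up to a unit.

The product on $V(1)$ is homotopy commutative and associative, see
\cite{Ok84} and \cite[\S2]{AACHR25}. We define $V(2)$ by the cofiber sequence
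\[
\Sigma^qV(1)\xr{v_2}V(1)\xr{i_2}V(2)\xr{j_2}\Sigma^{q+1}V(1)\,.
\]
By associativity there is a pairing $V(2)\wedge V(1)\to V(2)$ for which $i_2$
and $j_2$ are $V(1)$-linear. We write it on either side. No product on $V(2)$
is used, so $p=5$ needs no special treatment.

An $S^1$-action on a spectrum $Z$ gives an operator $\sigma$ of degree one on
$V(n)_*Z$. It has square zero and is a derivation for equivariant pairings.
The homotopy fixed point and Tate spectral sequences
\[
E^2=V(n)_*Z\otimes P(t)\Longrightarrow V(n)_*Z^{hS^1}\,,\qquad
\hat E^2=V(n)_*Z\otimes P(t^{\pm1})\Longrightarrow V(n)_*Z^{tS^1}
\]
have $d^2(t^sx)=t^{s+1}\sigma x$, and satisfy the Leibniz rule for such
pairings \cite{HR24}. We say that $t^sx$ lies in \emph{row} $|x|$ and has
\emph{exponent} $s$. The differential $d^r$ vanishes for odd $r$. For even
$r$ it raises the row by $r-1$ and the exponent by $r/2$. Whenever we
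compute an abutment, the $E^3$-term will be finite in each total degree or
concentrated in exponent zero, so that convergence is strong \cite{Boa99}.
\end{notations}

\section{Base change and known results}\label{sec:base}

The $\ell$-module $\ell/p$ admits an associative $\ell$-algebra structure
\cite{An08}. We fix any one; the underlying $S$-algebra is $k(1)$
\cite{An11}. Since $H\Z_p\wedge_\ell\ell/p\simeq H$, there is an
$\ell$-algebra map $\kappa\colon\ell/p\to H$. The functor $\thh$ is symmetric
monoidal and preserves geometric realizations. Hence
\[
T=\thh(\ell/p)
\]
is a $\thh(\ell)$-module in cyclotomic spectra, and
\begin{equation}\label{eq:base}
\thh(\Z_p)\wedge_{\thh(\ell)}T\simeq\thh(\F_p)\,.
\end{equation}
For an $\ell$-module $Z$, the ring map $V(1)\to H$ induces an equivalence
$V(1)\wedge Z\simeq H\wedge_\ell Z$. Likewise
$V(0)\wedge Z\simeq H\wedge_{H\Z_p}Z$ for an $H\Z_p$-module, where
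$V(0)=S/p$. We shall quote the following facts.

\medskip\noindent
\textbf{(A)} By B\"okstedt \cite{Bo} and McClure--Staffeldt \cite{MS93}, see
also \cite[\S2]{AR02} and \cite[\S5]{AnR05},
\begin{align*}
V(1)_*\thh(\ell)&=E(\lambda_1,\lambda_2)\otimes P(\mu_2)\,,\\
V(0)_*\thh(\Z_p)&=E(\lambda_1)\otimes P(\mu_1)\,,\\
V(n)_*\thh(\F_p)&=E(\epsilon_0,\dots,\epsilon_n)\otimes P(\mu_0)
  \qquad(n=0,1)\,,
\end{align*}
where $|\epsilon_k|=|\lambda_k|=2p^k-1$ and $|\mu_k|=2p^k$. The maps
$V(n)\to H$ embed these algebras in mod~$p$ homology, sending $\epsilon_k$,
$\lambda_k$ and $\mu_k$ to $\bar\tau_k$, $\sigma\bar\xi_k$ and
$\sigma\bar\tau_k$. In the homology of $\thh(\F_p)$ one has
$\sigma\bar\xi_k=0$ and $\sigma\bar\tau_k=(\sigma\bar\tau_0)^{p^k}$.
Consequently $\sigma\lambda_k=0$, $\sigma\mu_k=0$ and
$\sigma\epsilon_k=\mu_0^{p^k}$, and the maps to $\thh(\F_p)$ send $\lambda_k$
to $0$ and $\mu_k$ to $\mu_0^{p^k}$.

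\medskip\noindent
\textbf{(B)} The class $\lambda_2$ lifts to $V(1)_*K(\ell)$
\cite[Prop.~2.8]{AR02}. We also write $\lambda_2$ for the resulting class in
$V(1)_*TC(\ell)$. The images in $V(1)_*\thh(\ell)^{hS^1}$ of the classes
$v_2\in\pi_qV(1)$ and $\beta_1'\in\pi_{2p^2-2p-1}V(1)$ are detected by
$t\mu_2$ and $t^p\lambda_2$, respectively \cite[Prop.~4.8]{AR02}.

\medskip\noindent
\textbf{(C)} Let $R$ be a connective $S$-algebra, with equivariant Frobenius
map $\varphi_p\colon\thh(R)\to\thh(R)^{tC_p}$. Put $TC^-(R)=\thh(R)^{hS^1}$
and $TP(R)=\thh(R)^{tS^1}$. Then $TP(R)\simeq(\thh(R)^{tC_p})^{hS^1}$, and
with $\varphi=\varphi_p^{hS^1}$ there is a cofiber sequence
\[
TC(R)\longrightarrow TC^-(R)\xr{\varphi-\can}TP(R)\xr{\partial}\Sigma TC(R)
\]
\cite[Cor.~1.5, Lem.~II.4.2]{NS18}. The functors involved are lax symmetric
monoidal, as are the transformations $\varphi$ and $\can$. For $R=H$, the map
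$\varphi_p$ inverts $\mu_0$ on homotopy groups \cite[Cor.~IV.4.13]{NS18}, and
therefore also on $V(1)$-homotopy.

\medskip\noindent
\textbf{(D)} We have $K(\F_p)\simeq H\Z_p$ \cite{Qu72}, and the map
$K(\ell/p)\to K(\F_p)$ is $(2p-1)$-connected \cite[Prop.~10.9]{BM94}. By
\cite{Du97} and \cite{HM97}, the cyclotomic trace sits in a cofiber sequence
\[
K(\ell/p)\longrightarrow TC(\ell/p)\longrightarrow\Sigma^{-1}H\Z_p\,.
\]
In particular, $V(1)_mTC(\ell/p)=0$ for $m<-1$.

\section{Topological Hochschild homology}\label{sec:thh}

\begin{proposition}\label{prop:thh}
As a module over $E(\lambda_2)\otimes P(\mu_2)$, the group $V(1)_*T$ is free
on classes $x_0=1,x_1,\dots,x_{2p-1}$, with $|x_n|=n$. Each $\kappa_*(x_n)$
is nonzero in $V(1)_*\thh(\F_p)$. We have $\sigma x_{2k-1}=x_{2k}$ for
$0<k<p$, and $\sigma$ is zero on the other $x_n$.
\end{proposition}

\begin{proof}
Consider the commutative $S$-algebras and modules
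\begin{align*}
A&=H\wedge_\ell\thh(\ell)\,,& X&=H\wedge_\ell T\,,\\
A'&=H\wedge_{H\Z_p}\thh(\Z_p)\,,& X'&=H\wedge_{H\Z_p}\thh(\F_p)\,.
\end{align*}
Then $\pi_*X=V(1)_*T$, the homotopy groups of the other three are given
in~(A), and $A'\wedge_AX\simeq X'$ by \eqref{eq:base}.

Let $\Lambda=\tau_{\le2p-1}A$, so that $\pi_*\Lambda=E(\lambda_1)$. The map
$A\to A'$ takes $\lambda_1$ to $\lambda_1$, hence identifies $\Lambda$ with
the cofiber $A'/\mu_1$ as an $A$-module. It follows that
\[
\pi_*(\Lambda\wedge_AX)=\pi_*(X'/\mu_0^p)
  =E(\epsilon_0)\otimes P(\mu_0)/(\mu_0^p)\,,
\]
which has one generator in each degree $0,\dots,2p-1$. The fiber of
$A\to\Lambda$ is $(q+1)$-connective, so $X\to\Lambda\wedge_AX$ is an
isomorphism on homotopy in degrees $\le q$. For $0\le\delta\le1$ and
$0\le k<p$, let $x_{\delta+2k}$ be the class that maps to
$\epsilon_0^\delta\mu_0^k$.

The homotopy $E(\lambda_1,\lambda_2)$ of $A/\mu_2$ vanishes above degree
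$q+2p$. The $A$-module map $\lambda_2\colon\Sigma^{q+1}A\to A/\mu_2$ therefore
factors through $\Sigma^{q+1}\Lambda$, and the cofiber of the factored map
is~$\Lambda$. Smashing with $X$ gives a cofiber sequence
\[
\Sigma^{q+1}\Lambda\wedge_AX\xr{\lambda_2}X/\mu_2
  \longrightarrow\Lambda\wedge_AX\,.
\]
Its connecting homomorphism is zero for degree reasons, so the $x_n$ and
$\lambda_2x_n$ form a basis of $\pi_*(X/\mu_2)$. These classes come from
$\pi_*X$. Hence $\mu_2$ acts injectively on $\pi_*X$, with cokernel
$\pi_*(X/\mu_2)$. As $\pi_*X$ is bounded below, the first claim follows.

The map $\pi_*X\to\pi_*X'$ is $\kappa_*$ followed by a retraction
$V(1)_*\thh(\F_p)\to V(0)_*\thh(\F_p)$, which is bijective in degrees
$<2p-1$. Thus $\kappa_*(x_n)\ne0$ for all $n$, and
$\kappa_*(x_{\delta+2k})=\epsilon_0^\delta\mu_0^k$ for $\delta+2k<2p-1$. Now
$\sigma\epsilon_0=\mu_0$ gives the formulas for $\sigma x_n$ with $n<2p-1$.
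Finally, $\sigma x_{2p-1}$ lies in $V(1)_{2p}T=0$.
\end{proof}

\begin{lemma}\label{lem:eps}
The class $x_{2p-1}$ lifts to a class $\eb\in V(1)_{2p-1}TC(\ell/p)$.
\end{lemma}

\begin{proof}
By (D) we have $V(0)_{2p-2}K(\ell/p)=0$, so $v_1\cdot1=0$ in this group. Some
class in $V(1)_{2p-1}K(\ell/p)$ therefore maps to $1$ under the connecting map
$V(1)\to\Sigma^{2p-1}V(0)$. Its trace maps to $1\ne0$ in $V(0)_0T$, so the
trace is a unit multiple of $x_{2p-1}$.
\end{proof}

We also write $\eb$ for $x_{2p-1}$. We regard $T^{tC_p}$ and
$\thh(\F_p)^{tC_p}$ as $\thh(\ell)$-modules by way of $\varphi_p$.

\begin{lemma}\label{lem:unit}
The class $\mu_2$ acts invertibly on $V(1)_*\thh(\F_p)^{tC_p}$ and on
$V(1)_*T^{tC_p}$.
\end{lemma}

\begin{proof}
By (A) and (C), $\varphi_p(\mu_2)$ maps to the unit $\mu_0^{p^2}$ of
$V(1)_*\thh(\F_p)^{tC_p}$. This proves the first claim. The zeroth Postnikov
section $V(1)\wedge\thh(\ell)\to H$ factors, equivariantly and
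multiplicatively, through $V(1)\wedge\thh(\F_p)$. So the image of
$\varphi_p(\mu_2)$ in $\pi_*H^{tC_p}$ is a unit as well. Now
$(V(1)\wedge T)^{tC_p}$ is the limit of the tower
$(\tau_{\le n}(V(1)\wedge T))^{tC_p}$ \cite[Lem.~I.2.6]{NS18}. The class
$\varphi_p(\mu_2)$ acts on this tower, and it acts on each layer through that
unit. It therefore acts invertibly on each stage, and on the limit.
\end{proof}

\section{Passage to $V(2)$-homotopy}\label{sec:v2}

Let $Z$ be a $\thh(\ell)$-module in spectra with $S^1$-action. The map
$V(2)\to H$ that extends the unit induces a natural homomorphism
\[
\rho\colon V(2)_*Z\longrightarrow\pi_*(H\wedge Z)
  \longrightarrow\pi_*(H\wedge_\ell Z)=V(1)_*Z
\]
with $\rho i_2=1$. It respects products of $V(1)$- and $V(2)$-homotopy
classes, because a map $V(2)\wedge V(1)\to H$ is determined by its restriction
to the bottom cell. We regard $V(1)_*Z$ as a subgroup of $V(2)_*Z$. Since
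$i_2$ is injective, $j_2$ is surjective, and there is a class
$\epsilon_2\in V(2)_{q+1}\thh(\ell)$ with $j_2(\epsilon_2)=1$ and
$\rho(\epsilon_2)=0$. Every element of $V(2)_*Z$ is then uniquely of the form
$x+\epsilon_2y$ with $x,y\in V(1)_*Z$, and $\rho(x+\epsilon_2y)=x$.

\begin{lemma}\label{lem:cone}
Suppose that $\mu_2$ acts injectively on $M=V(1)_*Z$. Then $\rho$ maps the
kernel of $\sigma$ on $V(2)_*Z$ isomorphically onto
$\{x\in M\mid\sigma x\in\mu_2M\}$, and the image of $\sigma$ onto
$\sigma M+\mu_2M$. In particular, $V(2)_*Z$ and $M/\mu_2M$ have the same
$\sigma$-homology.
\end{lemma}

\begin{proof}
The class $v_2$ vanishes in $\pi_*V(2)$. By (B), $t\mu_2$ must be a boundary in
the homotopy fixed point spectral sequence for $V(2)\wedge\thh(\ell)$, and
only $d^2$ can hit a class of exponent one. So $\mu_2$ is in the image of
$\sigma$ on $V(2)_{q+1}\thh(\ell)=\F_p\{\lambda_2,\epsilon_2\}$. As
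$\sigma\lambda_2=0$, we may rescale $\epsilon_2$ so that
$\sigma\epsilon_2=\mu_2$. Then
\[
\sigma(x+\epsilon_2y)=(\sigma x+\mu_2y)-\epsilon_2\,\sigma y\,.
\]
The equation $\sigma x+\mu_2y=0$ determines $y$. It also implies
$\mu_2\sigma y=0$, and hence $\sigma y=0$. The claims follow.
\end{proof}

Let $e\colon V(2)_*Z^{hS^1}\to V(1)_*Z$ be the edge homomorphism to $V(2)_*Z$,
followed by $\rho$. It is natural in $Z$ and linear over $V(1)_*TC^-(\ell)$.

\begin{corollary}\label{cor:e}
For $R=\ell/p$ and $R=H$, the homomorphism
\[
e\colon V(2)_*TP(R)\longrightarrow V(1)_*\thh(R)^{tC_p}
\]
is an isomorphism. On $V(2)_*TC^-(R)$ we have $e\varphi=\varphi_pe$. In
particular, $\varphi$ vanishes on classes of positive exponent.
\end{corollary}

\begin{proof}
Take $Z=\thh(R)^{tC_p}$. By Lemmas~\ref{lem:unit} and~\ref{lem:cone}, $V(2)_*Z$
has no $\sigma$-homology, and $\rho$ maps $\ker\sigma$ isomorphically onto
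$V(1)_*Z$. The $E^3$-term of the homotopy fixed point spectral sequence is
thus $\ker\sigma$, concentrated in exponent zero, and $e$ is an isomorphism.
The formula $e\varphi=\varphi_pe$ is naturality, and $e$ vanishes on classes of
positive exponent in $V(2)_*TC^-(R)$.
\end{proof}

\section{The circle Tate construction}\label{sec:tate}

We turn to the Tate spectral sequence for $V(2)\wedge T$. By
Proposition~\ref{prop:thh} and Lemma~\ref{lem:cone},
\begin{equation}\label{eq:E3}
\hat E^3=E(\eb,\lambda_2)\otimes P(t^{\pm1})\,.
\end{equation}
This occupies two \emph{lower} rows, $0$ and $2p-1$, and two \emph{upper} rows,
$2p^2-1$ and $2p^2+2p-2$. In each total degree there is one lower and one
upper monomial.

\begin{definition}
For $m\in\Z$ let $z_m$ be the lower monomial of total degree $m$, so that
\[
z_{2k}=t^{-k}\qquad\text{and}\qquad z_{2k-1}=t^{p-k}\eb\,.
\]
Let $J$ be the set of integers $m=2p^2k+n$ with $k\in\Z$ and $0\le n<2p$. For
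such an $m$, define $y_m\in V(2)_mTP(\ell/p)$ by
\[
e(y_m)=\mu_2^k\cdot\varphi_p(x_n)\,,
\]
using Lemma~\ref{lem:unit} and Corollary~\ref{cor:e}. If $k\ge0$, put
$x_m=\mu_2^kx_n$.
\end{definition}

\begin{lemma}\label{lem:cycles}
For $m\in J$, the class $z_m$ is an infinite cycle and detects $y_m$.
\end{lemma}

\begin{proof}
We compare with the Tate spectral sequence for $V(2)\wedge\thh(\F_p)$. By (A),
the $\sigma$-homology of $V(1)_*\thh(\F_p)/(\mu_0^{p^2})$ is
$E(\epsilon_1-\epsilon_0\mu_0^{p-1},\,\epsilon_0\mu_0^{p^2-1})$. So by
Lemma~\ref{lem:cone} its $\hat E^3$-term occupies the same four rows as
\eqref{eq:E3}. The map of $\hat E^3$-terms induced by $\kappa$ is zero on the
upper rows, since $\lambda_2$ maps to zero in $V(1)_*\thh(\F_p)$. The target has
nothing in higher filtration in the same total degree. Hence any class in
$V(2)_*TP(\ell/p)$ that is detected in an upper row maps to zero in
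$V(2)_*TP(\F_p)$.

On the other hand,
$e(\kappa_*y_m)=\mu_0^{p^2k}\cdot\varphi_p(\kappa_*x_n)$ is nonzero, by
Proposition~\ref{prop:thh} and~(C). So $y_m$ is nonzero and is detected in a
lower row, where $z_m$ is the only candidate.
\end{proof}

The class $\lambda_2\in V(1)_*TC(\ell)$ has equal images under $\varphi$ and
$\can$. This common image is detected by $\lambda_2$ in the Tate spectral
sequence for $V(1)\wedge\thh(\ell)$, and it acts on $V(2)_*TP(\ell/p)$ in such
a way that $e(\lambda_2y)=\lambda_2e(y)$.

\begin{proposition}\label{prop:tate}
From $\hat E^3$ onward, the only nonzero differentials are
\[
d^{2p^2}(z_m)\doteq t^{p^2}\lambda_2z_m\qquad\text{for }m\notin J\,.
\]
The classes $y_m$ and $\lambda_2y_m$ with $m\in J$ form a basis of
$V(2)_*TP(\ell/p)$. They are detected by $z_m$ and $\lambda_2z_m$, which form a
basis of $\hat E^\infty$.
\end{proposition}

\begin{proof}
In the Tate spectral sequence for $V(1)\wedge\thh(\ell)$, the only nonzero rows
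below row $2p^2-1$ are $0$ and $2p-1$. The Leibniz rule gives
$d^{2p}(t^{\pm p})=0$. So $t^{\pm p}$ survives to the $E^{2p^2}$-term, and
\[
d^{2p^2}(t^p)=c\,t^{p^2+p}\lambda_2
\]
for some $c\in\F_p$. The class $\lambda_2$ is an infinite cycle.

Since $t^pz_m=z_{m-2p}$, the term \eqref{eq:E3} is a free
$E(\lambda_2)\otimes P(t^{\pm p})$-module on $z_0,\dots,z_{2p-1}$. These are
infinite cycles by Lemma~\ref{lem:cycles}. Hence $\hat E^3=\hat E^{2p^2}$, and
\[
d^{2p^2}(t^{pk}z_n)=kc\cdot t^{p^2}\lambda_2\cdot t^{pk}z_n
\qquad(k\in\Z,\ 0\le n<2p)\,.
\]
Here $t^{pk}z_n=z_{n-2pk}$, and $n-2pk\in J$ if and only if $p\mid k$. The
positions of the four rows leave no room for other differentials of even
length $\ge2p^2$.

To see that $c\ne0$, let $b\in V(2)_*TC^-(\ell/p)$ be the image of $\beta_1'$.
It comes from $TC(\ell/p)$, so $\can(b)=\varphi(b)$. By (B) it is represented
by $t^p\lambda_2$, which has positive exponent, so $\varphi(b)=0$ by
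Corollary~\ref{cor:e}. Thus $\can(b)=0$, and the nonzero class $t^p\lambda_2$
in \eqref{eq:E3} must be a boundary. This forces $c\ne0$.

Finally, $t^{p^2}\lambda_2z_m=\lambda_2z_{m-2p^2}$, and $J$ is invariant under
translation by $2p^2$. So $\hat E^\infty$ is as stated, and
Lemma~\ref{lem:cycles} gives the basis of the abutment.
\end{proof}

\begin{remark}
Applying $e$ to this basis shows that $\varphi_p$ induces an isomorphism
$V(1)_*T[\mu_2^{-1}]\cong V(1)_*T^{tC_p}$. This is the form of the Segal
conjecture proved in \cite[\S5]{AR12}.
\end{remark}

\section{Topological cyclic homology}\label{sec:tc}

Put $N=V(2)_*TC^-(\ell/p)$ and $\hat N=V(2)_*TP(\ell/p)$, and let $N^+$ and
$\hat N^+$ be the filtration subgroups of classes of positive exponent. Let
\[
J_0=\{m\in J\mid m\ge0\}\setminus\{1,3,\dots,2p-3\}\,.
\]

\begin{lemma}\label{lem:N}
\leavevmode
\begin{itemize}
\item[\textup{(a)}] The map $e$ identifies $N/N^+$ with the span of the $x_m$
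and $\lambda_2x_m$ for $m\in J_0$.
\item[\textup{(b)}] The $y_m$ and $\lambda_2y_m$ for $m\in J_0$ form a basis of
$\hat N/\hat N^+$.
\item[\textup{(c)}] The map $\can\colon N^+\to\hat N^+$ is onto. Its kernel
$\Xi$ has dimension one in each degree from $2p-1$ to $q$, and is zero in other
degrees. The class $t^p\lambda_2\eb$, of degree $q$, is nonzero in $E^\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
The $E^2$-term for $N$ is the part of the $\hat E^2$-term for $\hat N$ of
exponent $\ge0$. By induction on $r$, the two spectral sequences have the same
$r$-cycles in this range, and the boundaries in the first are those boundaries
in the second whose source has exponent $\ge0$.

(a) The part $E(\eb,\lambda_2)$ of \eqref{eq:E3} of exponent zero consists of
infinite cycles. So $N/N^+$ is the whole kernel of $\sigma$ on $V(2)_*T$. By
Lemma~\ref{lem:cone}, $\rho$ identifies this kernel with
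$\{x\in V(1)_*T\mid\sigma x\in\mu_2V(1)_*T\}$. This has the stated basis, by
Proposition~\ref{prop:thh}.

(b) For $m\in J$, the exponent of $z_m$ is $\le0$ exactly when $m\in J_0$. Now
apply Proposition~\ref{prop:tate}.

(c) In positive exponents, $E^\infty\to\hat E^\infty$ is onto. Its kernel is
spanned by the classes $t^{p^2}\lambda_2z_m$ for which $m\notin J$ and the
exponent of $z_m$ lies strictly between $-p^2$ and $0$. The condition on the
exponent says that $m$ is one of $2,4,\dots,2p^2-2$ or one of
$2p+1,2p+3,\dots,2p^2+2p-3$. Removing the elements of $J$ leaves
$2p\le m\le2p^2-1$. The class $t^{p^2}\lambda_2z_m$ has degree $m-1$, and it
equals $t^p\lambda_2\eb$ for $m=2p^2-1$. The filtrations are finite in each
degree, so the claims follow.
\end{proof}

Let $E(\eb,\lambda_2)$ also denote the span of $1$, $\eb$, $\lambda_2$ and
$\lambda_2\eb$ in $V(1)_*TC(\ell/p)$. For $w$ in this span, we abbreviate the
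class $\partial(\varphi(w))\in V(1)_*TC(\ell/p)$ to $\partial w$.

\begin{proposition}\label{prop:V2TC}
The group $V(2)_*TC(\ell/p)$ has a basis consisting of the reductions of the
eight monomials in $E(\partial,\eb,\lambda_2)$, together with lifts of a basis
of\/ $\Xi\subset N$.
\end{proposition}

\begin{proof}
Let $f=\varphi-\can\colon N\to\hat N$. By Corollary~\ref{cor:e}, $f$ restricts
to $-\can\colon N^+\to\hat N^+$, which is onto with kernel $\Xi$. If
$\bar f\colon N/N^+\to\hat N/\hat N^+$ is the induced map, the snake lemma gives
an exact sequence and an isomorphism
\[
0\to\Xi\to\ker f\to\ker\bar f\to0\,,\qquad\cok f\cong\cok\bar f\,.
\]

We compute $\bar f$ in the bases of Lemma~\ref{lem:N}. Let $m\in J_0$ and
$0\le\delta\le1$. By Corollary~\ref{cor:e}, $\varphi$ takes
$\lambda_2^\delta x_m$ to $\lambda_2^\delta y_m$. If $m\ne0,2p-1$, then
$\lambda_2^\delta x_m$ lies in $\sigma V(1)_*T+\mu_2V(1)_*T$. By
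Lemma~\ref{lem:cone} it corresponds to a $d^2$-boundary in the Tate spectral
sequence, so $\can$ takes it to zero modulo $\hat N^+$. If $m=0$ or $2p-1$, then
$\lambda_2^\delta x_m$ comes from $E(\eb,\lambda_2)\subset V(1)_*TC(\ell/p)$, so
$\varphi$ and $\can$ agree on it. Thus
\[
\bar f(\lambda_2^\delta x_m)=
\begin{cases}
0&\text{for $m=0$ and $m=2p-1$,}\\
\lambda_2^\delta y_m&\text{for all other $m\in J_0$.}
\end{cases}
\]
So $\ker\bar f$ and $\cok\bar f$ are copies of $E(\eb,\lambda_2)$ and of its
image under $\varphi$, respectively. The long exact sequence from (C) completes
the proof.
\end{proof}

\begin{theorem}\label{thm:TC}
The $P(v_2)$-module $V(1)_*TC(\ell/p)$ is free on the eight monomials in
$E(\partial,\eb,\lambda_2)$ and one further generator in each degree from $2p-1$
to $2p^2-2$.
\end{theorem}

\begin{proof}
We claim that $i_2\colon V(1)_mTC(\ell/p)\to V(2)_mTC(\ell/p)$ is onto for all
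$m$. For $m<q$ this holds because $V(1)_{m-q-1}TC(\ell/p)=0$, by (D). The classes
in $E(\partial,\eb,\lambda_2)$ are in the image by construction. By
Proposition~\ref{prop:V2TC} it only remains to account for $\Xi$ in degree $q$.
Consider the product
\[
\beta_1'\cdot\eb\in V(1)_qTC(\ell/p)\,.
\]
By (B), its image in $N$ is detected by $t^p\lambda_2\eb$, and so is nonzero by
Lemma~\ref{lem:N}(c). This image lies in $N^+\cap\ker f=\Xi$, and therefore
spans $\Xi$ in degree $q$. This proves the claim.

It follows that $v_2$ acts injectively on $V(1)_*TC(\ell/p)$, with cokernel
$V(2)_*TC(\ell/p)$. The module is bounded below, so it is free on any lift of a
basis of that cokernel.
\end{proof}

The passage to algebraic $K$-theory is essentially that of \cite{AR12}.

\begin{theorem}\label{thm:K}
The $P(v_2)$-module $V(1)_*K(\ell/p)$ is free on the eight monomials in
$E(\eb)\otimes\F_p\{1,\partial\lambda_2,\lambda_2,\partial v_2\}$ and one further
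generator in each degree from $2p-1$ to $2p^2-2$. It is isomorphic to the module
displayed in Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
The group $V(1)_*\Sigma^{-1}H\Z_p$ is $\F_p$ in degrees $-1$ and $2p-2$, and zero
otherwise. By (D), $V(1)_*K(\ell/p)$ vanishes in degrees $-2$ and $2p-3$. The
cofiber sequence in (D) therefore gives a short exact sequence
\[
0\to V(1)_*K(\ell/p)\to V(1)_*TC(\ell/p)\to V(1)_*\Sigma^{-1}H\Z_p\to0\,.
\]
In degrees $-1$ and $2p-2$ the middle term is spanned by $\partial$ and
$\partial\eb$. So a $P(v_2)$-basis of the kernel is obtained from that of
Theorem~\ref{thm:TC} by replacing these two generators by their
$v_2$-multiples. This proves the first statement.

It remains to compare degrees with the last two rows of Theorem~\ref{thm:main}.
The odd generators there are $\dlog v_1\cdot t^dv_2$ and $t^{dp}\lambda_2$. They
lie in degrees $2p^2-1-2a$, with $a=d$ and $a=dp$ respectively, and each $a$ with
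$1\le a\le p^2-p$ occurs once. The even generators are $t^dv_2$ and
$\eb t^{dp}\lambda_2$. They lie in degrees $2p^2-2-2a$, with $a=d$ and
$a=(d-1)p$ respectively, and each $a$ with $0\le a<p^2-p$ occurs once. Together
they fill each degree from $2p-1$ to $2p^2-2$ exactly once. The rank is
$8+(2p^2-2p)$, and half of the generators are in even degrees.
\end{proof}

\end{document}
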